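\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\mc}{\mathcal}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Exh}{\mathrm{Exh}}

\newtheorem*{claim}{Claim}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}

\title[Representation theorems for analytic P-ideals]{An elementary proof of the representation theorems for analytic P-ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Borodulin-Nadzieja, Farkas, and Plebanek characterized the ideals on $\om$ which arise from unconditional convergence of subseries: (1) in Polish Abelian groups they are exactly the analytic P-ideals; (2) in Banach spaces they are exactly the non-pathological analytic P-ideals. The hard part of their proof is contained in Solecki's theorem on submeasures, which they quote.

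We prove both statements without quoting that theorem and without Baire category. The work is done by one short combinatorial lemma, and Solecki's submeasure is obtained along the way. We also give a direct proof that $F_\sigma$ ideals representable in $c_0$ are summable.
\end{abstract}

\maketitle

\section{Introduction}

Recall that a sequence of non-negative weights with infinite sum determines a {\em summable ideal} on $\om$, whose members are the sets of finite total weight. If the weights are replaced by a sequence $h\colon\om\to G$ in a Polish Abelian group or in a Banach space, one obtains
\[ \mc{I}^G_h=\bigg\{A\subseteq\om\colon \sum_{n\in A}h(n)\text{ converges unconditionally in }G\bigg\}. \]
Ideals of this form are called {\em representable in $G$}. Borodulin-Nadzieja, Farkas, and Plebanek \cite{BFP} proved that the ideals representable in Polish Abelian groups are the analytic P-ideals, and that those representable in Banach spaces are the non-pathological ones. Ideals of convergent subseries were studied independently by Drewnowski and Labuda \cite{DL}.

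The difficult implication is that every analytic P-ideal is representable. In \cite{BFP} it is deduced from Solecki's theorem \cite[Theorem 3.1]{So}, by which every analytic P-ideal is the exhaustive ideal $\Exh(\varphi)$ of a lower semicontinuous submeasure. The implication also gives this theorem back at once (see Fact \ref{cauchy}), so the citation contains the whole difficulty. The later accounts \cite{BF} and \cite{LOU} revisit the Banach space argument but still quote Solecki. Our aim is to simplify the complete proof, with this part included.

In Section \ref{prelim} we fix the notation and verify two routine facts.

In Section \ref{small} we prove the main lemma and construct a submeasure from it.

In Section \ref{main} we deduce the two characterizations, each in a few lines.

In Section \ref{c0}, which is not needed for these characterizations, we give a short proof of the theorem of \cite{BFP} on $F_\sigma$ ideals representable in $c_0$.

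\smallskip
The plan of Section \ref{small} is Solecki's (see \cite{So} and the exposition in \cite[Theorem 41]{Ka}). One discards the small nodes of a tree parametrizing the ideal and obtains countably many hereditary families. One shows that they determine the ideal, and that each of them contains the pairwise unions from another. A formula of Birkhoff--Kakutani type then gives a submeasure. The savings are the following.
\begin{itemize}
\item[(i)] Solecki's notion of smallness is defined by Baire category. We use only the order $\subseteq^*$, and one application of the P-property disposes of all small nodes.
\item[(ii)] The two properties of the hereditary families no longer need separate category arguments. Both follow directly from Lemma \ref{key}, which is proved by extending two branches in turn. We use neither the Baire category theorem, nor the Baire property of analytic sets, nor the characterization of meager ideals.
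\item[(iii)] The estimate for the submeasure is a parity argument. The representing group is the completion of a countable group, so we need not prove that $\Exh(\varphi)$ is Polishable.
\end{itemize}

Some further ideas come from elsewhere. Separating even and odd blocks is a standard device, and the parity argument is the one familiar from Kraft's inequality. Passing to a subsequence bounded in the ideal, as in Corollary \ref{two}, is the idea behind the basic orders of Solecki and Todorcevic \cite{ST}. We claim no novelty for the Banach space step: one direction is the construction from \cite{BFP}, and the other is an observation of Lopez-Abad, Olmos-Prieto, and Uzc\'ategui-Aylwin \cite[Section 2]{LOU}, written here as an interchange of two suprema. Submeasures and analytic P-ideals are also the subject of Section 1.4 of Farah's book draft \cite{Fa}; we have not compared our argument with that text.

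\section{Preliminaries}\label{prelim}

We identify $n\in\om$ with $\{0,\dots,n-1\}$ and $\mc{P}(\om)$ with the Cantor space. We write $\Fin=[\om]^{<\om}$, and $A\subseteq^*B$ means that $A\setminus B$ is finite. A family of sets is {\em hereditary} if it is closed under subsets. Our ideals contain $\Fin$ and do not contain $\om$. An ideal $\mc{J}$ is {\em analytic} if it is a continuous image of $\om^\om$, and it is a {\em P-ideal} if each countable subfamily of $\mc{J}$ has a $\subseteq^*$-upper bound in $\mc{J}$.

A {\em submeasure} is a monotone subadditive function $\varphi\colon\mc{P}(\om)\to[0,\infty]$ which vanishes at $\emptyset$ and is finite on $\Fin$. It is {\em lower semicontinuous} (lsc) if $\varphi(A)=\sup\{\varphi(F)\colon F\in[A]^{<\om}\}$ for all $A$. In this case it is countably subadditive, and we put
\[ \Exh(\varphi)=\Big\{A\subseteq\om\colon\lim_{n\to\infty}\varphi(A\setminus n)=0\Big\}. \]
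A {\em measure} is a function $A\mapsto\sum_{n\in A}w_n$ with $w_n\in[0,\infty)$. An lsc submeasure is {\em non-pathological} if it is the pointwise supremum of a family of measures. An analytic P-ideal is {\em non-pathological} if it equals $\Exh(\varphi)$ for such a $\varphi$.

We quote two classical results. Every Polish Abelian group has a compatible metric which is complete and translation invariant (see \cite{Kl}). In every Banach space, $\|x\|=\sup\{x^*(x)\colon\|x^*\|\leq1\}$ by the Hahn--Banach theorem. Complex Banach spaces are regarded as real ones.

The next two facts are well known, and we include their proofs.

\begin{fact}\label{exh}
Let $\varphi$ be an lsc submeasure.
\begin{itemize}
\item[(a)] If $A_k\in\Exh(\varphi)$ and $\varphi(A_k)\leq2^{-k}$ for all $k$, then $\bigcup_kA_k\in\Exh(\varphi)$.
\item[(b)] If $\om\notin\Exh(\varphi)$, then $\Exh(\varphi)$ is an $F_{\sigma\delta}$, hence analytic, P-ideal.
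\end{itemize}
\end{fact}

\begin{proof}
(a): For $A=\bigcup_kA_k$ we have $\varphi(A\setminus n)\leq\sum_{k\leq m}\varphi(A_k\setminus n)+2^{-m}$. Let $n\to\infty$ and then $m\to\infty$.

(b): Clearly $\Exh(\varphi)$ is an ideal. Given a sequence of its members, delete a finite set from each so that (a) applies; this gives the P-property. Finally,
\[ \Exh(\varphi)=\bigcap_k\bigcup_n\big\{A\colon\varphi(A\setminus n)\leq2^{-k}\big\}, \]
and the sets in braces are closed by lower semicontinuity.
\end{proof}

Let $G$ be an Abelian group with a complete invariant metric $d$, and let $h\colon\om\to G$. For $F\in\Fin$ write $s_h(F)=\sum_{n\in F}h(n)$. Unconditional convergence of $\sum_{n\in A}h(n)$ means convergence of the net $(s_h(F)\colon F\in[A]^{<\om})$, directed by inclusion. Put
\[ \varphi_h(A)=\sup\big\{d(0,s_h(F))\colon F\in[A]^{<\om}\big\}. \]

\begin{fact}\label{cauchy}
$\varphi_h$ is an lsc submeasure and $\mc{I}^G_h=\Exh(\varphi_h)$.
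\end{fact}

\begin{proof}
Invariance gives $d(0,g+g')\leq d(0,g)+d(0,g')$. Splitting a finite $F\subseteq A\cup B$ into $F\cap A$ and $F\setminus A$, we see that $\varphi_h$ is subadditive; the other axioms are immediate. Invariance also gives
\[ \varphi_h(A\setminus n)=\sup\big\{d\big(s_h(A\cap n),s_h(F)\big)\colon A\cap n\subseteq F\in[A]^{<\om}\big\}. \]
Thus $A\in\Exh(\varphi_h)$ iff the net of finite sums over $A$ is Cauchy, that is, convergent.
\end{proof}

\section{Construction of a submeasure}\label{small}

Throughout this section $\mc{J}$ is an analytic P-ideal. We say that a family $\mc{V}\subseteq\Fin$ {\em absorbs} a set $A\subseteq\om$ if $[A\setminus n]^{<\om}\subseteq\mc{V}$ for some $n$. If finitely many families absorb $A$, then so does their intersection.

\begin{lem}\label{key}
There are hereditary families $\Fin=\mc{V}_0\supseteq\mc{V}_1\supseteq\cdots$ with $\mc{V}_k\subseteq[\om\setminus k]^{<\om}$ which have the following properties.
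\begin{itemize}
\item[(a)] Every $\mc{V}_k$ absorbs every $A\in\mc{J}$.
\item[(b)] Let $(F_{m,n})_{m<n<\om}$ be finite sets such that, for each $k$, we have $F_{m,n}\in\mc{V}_k$ for all sufficiently large $m$ and all $n>m$. Then there are $n_0<n_1<\cdots$ such that $\bigcup_iF_{n_i,n_{i+1}}\in\mc{J}$.
\end{itemize}
\end{lem}

\begin{proof}
Fix a continuous surjection $f\colon\om^\om\to\mc{J}$. For $t\in\om^{<\om}$ let $c(t)$ be the intersection of the sets $f(x)$ over all $x\in\om^\om$ extending $t$. By continuity, $f(x)$ is the increasing union of the sets $c(x{\upharpoonright}n)$. Let
\[ T=\big\{s\in\om^{<\om}\colon\forall A\in\mc{J}\ \exists x\in\om^\om\ \big(s\subseteq x\text{ and }A\subseteq^*f(x)\big)\big\}. \]
The empty sequence belongs to $T$. Enumerate $T=\{s_i\colon i\in\om\}$, and for $s\in T$ and $k\in\om$ put
\begin{align*}
\mc{F}_s&=\big\{F\in\Fin\colon F\subseteq c(t)\text{ for some }t\in T\text{ properly extending }s\big\},\\
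\mc{V}_k&=\big\{F\in[\om\setminus k]^{<\om}\colon F\in\mc{F}_{s_i}\text{ for all }i<k\big\}.
\end{align*}

(a): It suffices to show that $\mc{F}_s$ absorbs $A$ whenever $s\in T$ and $A\in\mc{J}$. For each $u\in\om^{<\om}\setminus T$ choose $A_u\in\mc{J}$ witnessing that $u\notin T$. By the P-property there is $B\in\mc{J}$ with $A_u\subseteq^*B$ for all these $u$. As $s\in T$, there is $x\supseteq s$ with $A\cup B\subseteq^*f(x)$. Then $A_u\subseteq^*f(x)$ for every $u\notin T$, so no such $u$ is an initial segment of $x$. In other words, $x{\upharpoonright}n\in T$ for all $n$. Therefore every finite subset of $f(x)$ belongs to $\mc{F}_s$, and $\mc{F}_s$ absorbs $A$.

\smallskip
(b): We choose $t_i\in T$ and $n_0<n_1<\cdots$ so that
\begin{equation}\label{ready}
F_{n_i,n}\in\mc{F}_{t_i}\quad\text{for all }n>n_i.
\end{equation}
By assumption, once $t_i$ is known, every sufficiently large $n_i$ satisfies \eqref{ready}. Start with $t_0=t_1=\emptyset$ and suitable $n_0<n_1$. Given $t_i$, $n_i$, and $n_{i+1}$, use \eqref{ready} to find $t_{i+2}\in T$ with
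\[ t_i\subsetneq t_{i+2}\quad\text{and}\quad F_{n_i,n_{i+1}}\subseteq c(t_{i+2}), \]
and then choose a suitable $n_{i+2}>n_{i+1}$. Now $x=\bigcup_it_{2i}$ and $y=\bigcup_it_{2i+1}$ belong to $\om^\om$, and $\bigcup_iF_{n_i,n_{i+1}}\subseteq f(x)\cup f(y)\in\mc{J}$.
\end{proof}

\begin{cor}\label{two}
The families $\mc{V}_k$ also satisfy the following.
\begin{itemize}
\item[(a)] A set belongs to $\mc{J}$ iff every $\mc{V}_k$ absorbs it.
\item[(b)] For every $k$ there is $m$ such that $E\cup E'\in\mc{V}_k$ whenever $E,E'\in\mc{V}_m$.
\end{itemize}
\end{cor}

\begin{proof}
(a): If every $\mc{V}_k$ absorbs $A$, then Lemma \ref{key}(b) applies to $F_{m,n}=A\cap[m,n)$ and gives $A\setminus n_0\in\mc{J}$, so $A\in\mc{J}$. The converse is Lemma \ref{key}(a).

(b): Suppose this fails for some $k$, and for each $m$ pick $E_m,E'_m\in\mc{V}_m$ with $E_m\cup E'_m\notin\mc{V}_k$. Lemma \ref{key}(b), applied to $F_{m,n}=E_m$, gives a subsequence of $(E_m)$ whose union lies in $\mc{J}$. Applying it in the same way to the corresponding subsequence of $(E'_m)$, we get an infinite $M\subseteq\om$ with
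\[ A=\bigcup_{m\in M}(E_m\cup E'_m)\in\mc{J}. \]
But $E_m\cup E'_m\subseteq A\setminus m$ for every $m\in M$, so $\mc{V}_k$ does not absorb $A$, a contradiction.
\end{proof}

We can now recover Solecki's representation.

\begin{prop}\label{submeasure}
$\mc{J}=\Exh(\varphi)$ for an lsc submeasure $\varphi\leq1$ which is positive on non-empty sets.
\end{prop}

\begin{proof}
By Corollary \ref{two}(b) there is a subsequence $(\mc{U}_k)$ of $(\mc{V}_k)$ such that $\mc{U}_0=\Fin$ and $E\cup E'\in\mc{U}_k$ for all $E,E'\in\mc{U}_{k+1}$. Each $\mc{U}_k$ absorbs $\emptyset$, and hence contains it.

A {\em cover} of $F\in\Fin$ is a finite list of pairs $(E_i,k_i)$ with $E_i\in\mc{U}_{k_i}$ and $F\subseteq\bigcup_iE_i$. Its {\em cost} is $\sum_i2^{-k_i}$. Let $\varphi(F)$ be the infimum of the costs of the covers of $F$. This function is monotone, subadditive, at most $1$, and zero at $\emptyset$. Taking suprema over finite subsets extends it to an lsc submeasure.

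\begin{claim}
For $F\in\Fin$ and $k\in\om$,
\[ \varphi(F)<2^{-k}\ \Longrightarrow\ F\in\mc{U}_k\ \Longrightarrow\ \varphi(F)\leq2^{-k}. \]
\end{claim}

The second implication is clear. For the first, take a cover of cost less than $2^{-k}$ and append pairs of the form $(\emptyset,j)$ to make its cost exactly $2^{-k}$. Among the covers of $F$ of this cost choose a shortest one. Suppose that it has more than one term. Then $j=\max_ik_i>k$, so $\sum_i2^{j-k_i}=2^{j-k}$ is even, and $j$ occurs at least twice among the $k_i$. Replacing two terms $(E,j)$ and $(E',j)$ by $(E\cup E',j-1)$ gives a shorter cover of the same cost, which is impossible. So the cover is a single pair $(E,k)$, and $F\subseteq E\in\mc{U}_k$. This proves the Claim.

\smallskip
By the Claim, $A\in\Exh(\varphi)$ iff every $\mc{U}_k$ absorbs $A$, and by Corollary \ref{two}(a) this means that $A\in\mc{J}$. Finally, $\{n\}\notin\mc{U}_{n+1}$, so $\varphi(\{n\})\geq2^{-n-1}$.
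\end{proof}

\section{Representability in Polish groups and in Banach spaces}\label{main}

\begin{thm}[\cite{BFP}]\label{polish}
The ideals representable in Polish Abelian groups are exactly the analytic P-ideals.
\end{thm}

\begin{proof}
An ideal representable in a Polish Abelian group is an analytic P-ideal by Facts \ref{cauchy} and \ref{exh}(b).

Conversely, let $\mc{J}$ be an analytic P-ideal and take $\varphi$ from Proposition \ref{submeasure}. Then $d(E,F)=\varphi(E\triangle F)$ is an invariant metric on the countable Abelian group $(\Fin,\triangle)$. By invariance the group operation is uniformly continuous, so the completion $G$ is a Polish Abelian group with a complete invariant metric. For $h(n)=\{n\}$ we have $s_h(F)=F$, and hence $\varphi_h=\varphi$. Fact \ref{cauchy} gives $\mc{I}^G_h=\Exh(\varphi)=\mc{J}$.
\end{proof}

\begin{thm}[\cite{BFP}]\label{banach}
The ideals representable in Banach spaces are exactly the non-pathological analytic P-ideals.
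\end{thm}

\begin{proof}
Let $\mc{J}=\mc{I}^X_h$ for a Banach space $X$. By Facts \ref{cauchy} and \ref{exh}(b), $\mc{J}=\Exh(\varphi_h)$ is an analytic P-ideal. Interchanging two suprema, we get
\[ \varphi_h(A)=\sup_{F\in[A]^{<\om}}\ \sup_{\|x^*\|\leq1}\ \sum_{n\in F}x^*(h(n))
=\sup_{\|x^*\|\leq1}\ \sum_{n\in A}\max\big\{x^*(h(n)),0\big\}. \]
Thus $\varphi_h$ is a supremum of measures.

Conversely, let $\mc{J}=\Exh(\varphi)$, where $\varphi$ is the supremum of a family $M$ of measures. Put $h(n)=(\mu(\{n\}))_{\mu\in M}$. This vector lies in $X=\ell_\infty(M)$ because $\varphi(\{n\})<\infty$. For finite $F$ we have $\|s_h(F)\|=\sup_{\mu\in M}\mu(F)=\varphi(F)$. Hence $\varphi_h=\varphi$, and $\mc{I}^X_h=\mc{J}$ by Fact \ref{cauchy}.
\end{proof}

\section{$F_\sigma$ ideals representable in $c_0$}\label{c0}

The following theorem is proved in \cite{BFP} for tall ideals, with the help of Solecki's description of $F_\sigma$ P-ideals, and it is quoted without tallness in \cite{LOU}. Like the original proof, ours is a gliding hump argument, but it needs neither tallness nor that description. Its first step is also due to Solecki \cite{So}, and we prove it directly.

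\begin{thm}
An $F_\sigma$ ideal $\mc{J}$ is representable in $c_0$ if and only if it is summable.
\end{thm}

\begin{proof}
A summable ideal is representable in any one-dimensional subspace of $c_0$. Conversely, let $\mc{J}=\mc{I}^{c_0}_h$, and put $\mu_k(A)=\sum_{n\in A}|h(n)_k|$ and $\psi=\sup_k\mu_k$. Splitting finite sets according to the sign of the $k$th coordinate, we get $\varphi_h\leq\psi\leq2\varphi_h$. Hence $\mc{J}=\Exh(\psi)$.

First we find $\eps>0$ such that
\begin{equation}\label{gap}
\psi(A)\leq4\eps\ \Longrightarrow\ A\in\mc{J}.
\end{equation}
Write $\mc{J}=\bigcup_n\mc{C}_n$ with each $\mc{C}_n$ compact. If there is no such $\eps$, choose $A_n\notin\mc{J}$ with $\psi(A_n)\leq2^{-n}$. No member of $\mc{C}_n$ contains $A_n$, so by compactness there is a finite $E_n\subseteq A_n$ contained in no member of $\mc{C}_n$. Then $\bigcup_nE_n\notin\mc{J}$, contrary to Fact \ref{exh}(a).

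Let $D=\{n\colon\psi(\{n\})>\eps\}$ and consider the measures
\[ \nu_m(A)=|A\cap D|+\sum_{k<m}\mu_k(A). \]
Each is finite on every member of $\Exh(\psi)$. It therefore suffices to find $m$ such that $\nu_m(A)<\infty$ implies $A\in\mc{J}$.

Suppose there is none. Given $m$ and $0<\delta<1$, take $A\notin\mc{J}$ with $\nu_m(A)<\infty$. After deleting a finite set, $\min A$ is as large as we wish and $\nu_m(A)<\delta$; in particular $A\cap D=\emptyset$. By \eqref{gap} there is a shortest finite initial segment $F$ of $A$ with $\psi(F)>\eps$, and then $\psi(F)\leq2\eps$. We have $\mu_k(F)<\delta$ for $k<m$, and also for all large $k$, since $h$ takes values in $c_0$.

Repeating this, we obtain pairwise disjoint finite sets $F_j$ and integers $0=m_0<m_1<\cdots$ such that
\[ \eps<\psi(F_j)\leq2\eps\qquad\text{and}\qquad\mu_k(F_j)<2^{-j}\eps\ \text{ for }k\notin[m_j,m_{j+1}). \]
Let $B=\bigcup_jF_j$. Each $k$ lies in exactly one of these intervals, so $\mu_k(B)\leq2\eps+\sum_j2^{-j}\eps=4\eps$. Thus $B\in\mc{J}$ by \eqref{gap}. On the other hand, every $B\setminus n$ contains some $F_j$, so $B\notin\Exh(\psi)$, a contradiction.
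\end{proof}

\end{document}
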